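\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ep}{\epsilon}
\newcommand{\ok}{\overline{K}}

\begin{document}
\title[A short proof of gauge-string duality]{A short proof of gauge-string duality for strongly coupled $SO(N)$ lattice gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauge-string duality, lattice gauge theory, Wilson loop, master loop equation}
\subjclass[2020]{70S15, 81T13, 81T25, 82B20}

\begin{abstract}
Chatterjee showed that at strong coupling, in every dimension, the large $N$ limits of Wilson loop expectations in $SO(N)$ lattice gauge theory are absolutely convergent sums over trajectories of lattice strings. This paper gives a self-contained proof of the full theorem, consisting of one integration by parts, one elementary inequality and two short inductions. The proof also yields an explicit range of the coupling and an error bound at finite $N$ and in finite volume.
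\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
A lattice gauge theory, in the sense of Wilson \cite{wilson}, attaches a random matrix to each edge of $\zz^d$. Its observables are the traces of the products of these matrices around loops, and the central problem is to compute their expectations. Since the work of 't~Hooft \cite{thooft}, it has been expected that the answer simplifies as the order $N$ of the matrices grows, and that the limit is described by a theory of strings. Makeenko and Migdal \cite{mm} found recursive relations for the limit, now called master loop equations.

Chatterjee \cite{ch} turned this picture into a theorem for the group $SO(N)$ at strong coupling. He proved that the normalized Wilson loop expectations converge to sums over trajectories of loops that split and deform until they disappear. The result was carried over to $SU(N)$ by Jafarov \cite{jafarov}, and to higher orders in $1/N$ by Chatterjee and Jafarov \cite{cj}. The proof in \cite{ch} has five stages. An exact master loop equation is derived from Stein's exchangeable pairs. Subsequential limits are taken, and uniqueness for the limiting equation is proved using a generating function over vectors of loop lengths. A power series solution is built by a nested induction. A second series is built to control absolute values. Finally, the coefficients are matched with trajectories.

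The first stage has since been reworked several times: by Shen, Smith and Zhu \cite{ssz} using Langevin dynamics, by Abdelghani and Nissim \cite{an} using the Laplacian of the group, and by Cao, Park and Sheffield \cite{cps}, who obtained an equation attached to a single location of a loop. There are also other approaches to the limit. Shen, Zhu and Zhu \cite{szz} derived the factorization of Wilson loops from functional inequalities, an argument that does not produce the string formula. Borga, Cao and Shogren-Knaak \cite{bcs} expressed the limit for $U(N)$ as a sum over planar maps, and identified it by means of the uniqueness theorem of \cite{ch}. Lemoine \cite{lemoine} recently treated the heat kernel action through a rooted trajectory expansion.

The proof given here replaces the last four stages by a single inequality. Give a loop of length $k$ the size $4^{k-1}/k^2$, and multiply these sizes over the loops of a sequence. One step of the string dynamics, with all signs removed, shrinks this function by a factor of at most $3/4$. That fact bounds the sum over trajectories, and it also compares the sum directly with the gauge theory at finite $N$. No subsequences, uniqueness theorem or power series are needed. The first stage becomes short as well, because the loop equation is needed only up to an error of order $1/N$. It comes from one first-order integration by parts, in which the twisting and merger terms are bounded without being identified.

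Several of the underlying ideas come from earlier work. The loop equation is Chatterjee's, in the single-location form of \cite{cps}, and its derivation is the usual one for Schwinger--Dyson equations of Haar matrices; compare \cite{an, cgm}. Reading the loop equation as a linear fixed point problem is implicit in \cite{ch} and explicit in \cite{bcs}, and Cao, Nissim and Sheffield \cite{cns} used a contraction estimate for it to prove an area law. Our size function is a relative of the products of Catalan numbers that bound the series coefficients in \cite[Lemmas 10.1 and 11.2]{ch}, following \cite{cgm}. Sequences of the form $c^k/k^2$ are a classical tool of the method of majorants. The contribution of this paper is to show that one such function does all the work, and to arrange the computation so that little else remains. No result from any of these papers is used in the proof.

Section \ref{notation} sets up the string theory, and Section \ref{results} states the results.

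\section{Notation and the lattice string theory}\label{notation}
Fix $d\ge 2$. Edges are directed nearest neighbor edges of $\zz^d$, and $e^{-1}$ is the reversal of $e$. An edge is positively oriented if it increases the lexicographic order. Distance means graph distance. The objects defined in this section are those of \cite[Section 2]{ch}.

\subsection{Loops and loop sequences}
A `path' is a word $\rho=e_1\cdots e_k$ in which each edge begins where the previous one ends. We write $|\rho|=k$ and $\rho^{-1}=e_k^{-1}\cdots e_1^{-1}$. The path is `closed' if it ends where it begins, in which case $k$ is even. A `backtrack' of a closed path is a pair of cyclically consecutive edges that are reversals of each other. A `loop' is a closed path with no backtracks, considered up to cyclic rotation. The null loop $\emptyset$ has no edges, and every other loop has at least four. A loop $l$ has $|l|$ `locations', one for each letter of the word. A `plaquette' is a closed path that goes once around a unit square.

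Erasing backtracks from a closed path $\rho$ until none are left gives a loop $[\rho]$, with $|[\rho]|\le|\rho|$. The order of erasure is irrelevant, by the textbook fact that conjugate cyclically reduced words in a free group are rotations of each other \cite[Section 1.4]{mks}.

A `loop sequence' is a finite list of loops, where inserting or deleting null loops is understood to change nothing. The list $s=(l_1,\ldots,l_n)$ without null loops is its `minimal representation', and $|s|:=|l_1|+\cdots+|l_n|$. The $|s|$ locations of $s$ are those of its loops. The empty list is also denoted by $\emptyset$.

\subsection{Splittings, deformations and trajectories}
Let $\beta$ be a real number. Let $x$ be a location of a non-null loop sequence $s$, lying in the loop $l$. Write $l$ as a closed path starting at $x$, and let $e$ be its first edge. There are two kinds of `moves' at $x$. Each changes only the loop $l$, and each carries a coefficient.
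\begin{itemize}
\item There is one \emph{splitting} for each location $y\ne x$ of $l$ that holds $e$ or $e^{-1}$. If $y$ holds $e$, write $l=ebec$ accordingly. This positive splitting replaces $l$ by the pair $([ec],[eb])$ and has coefficient $\ep_y=-1$. If $y$ holds $e^{-1}$, write $l=ebe^{-1}c$. This negative splitting replaces $l$ by $([c],[b])$ and has coefficient $\ep_y=1$.
\item Let $\cp(e)$ be the set of the $2(d-1)$ plaquettes whose first edge is $e$. There are two \emph{deformations} for each $p\in\cp(e)$. The positive one replaces $l$ by $[pl]$ and has coefficient $-\beta$. The negative one replaces $l$ by $[p^{-1}l]$ and has coefficient $\beta$.
\end{itemize}
These are the operations $\times_{x,y}$, $\oplus_x$ and $\ominus_x$ of \cite{ch}, written with $x$ as the base point. As in that paper, different moves are counted separately even when they have the same outcome. The sequence $\emptyset$ has no moves.

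The two types of splitting have a common description. Cut $l$ just before $y$ in the positive case, and just after $y$ in the negative case. This writes $l=\gamma_y\gamma_y'$ as a product of two closed paths, and the splitting replaces $l$ by $([\gamma_y'],[\gamma_y])$. Since $e^{-1}$ is never followed by $e$ in $l$, even cyclically, the path $\gamma_y'$ is non-null and different locations $y$ give different cuts. Hence
\begin{equation}\label{cuts}
\text{the lengths $|\gamma_y|$ are distinct even numbers strictly between $0$ and $|l|$.}
\end{equation}

The `weight' of a move from $s$ is its coefficient divided by $|s|$. A `vanishing trajectory' from $s$ is a finite succession of moves that leads from $s$ to $\emptyset$. The set of these is $\mx(s)$, and the weight $w_\beta(X)$ of $X\in\mx(s)$ is the product of the weights of its moves. In particular, $\mx(\emptyset)$ consists of a single trajectory, which has no moves and weight $1$.

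Write $\kappa(m)$ for the coefficient of a move $m$ from $s$, and $s_m$ for its outcome. For a function $f$ on loop sequences and a non-null $s$, define the finite sums
\[
K_xf(s):=\sum_{m\text{ at }x}\kappa(m)f(s_m)\,,\qquad Kf(s):=\frac{1}{|s|}\sum_x K_xf(s)\,.
\]
Define $\ok_x$ and $\ok$ in the same way, with $|\kappa(m)|$ in place of $\kappa(m)$.

\section{Main result and corollaries}\label{results}
Let $N\ge2$ and let $\Lambda\subseteq\zz^d$ be finite. A configuration $Q$ assigns a matrix $Q_e\in SO(N)$ to each positively oriented edge with both ends in $\Lambda$, and we put $Q_{e^{-1}}:=Q_e^{-1}=Q_e^T$. For a closed path $\rho=e_1\cdots e_k$ in $\Lambda$, let
\[
Q_\rho:=Q_{e_1}\cdots Q_{e_k}\,,\qquad W_\rho:=\tr Q_\rho\,,
\]
with $W_\emptyset=N$. The Wilson loop variable $W_\rho$ is unchanged by rotating $\rho$, reversing it, or erasing backtracks, and $|W_\rho|\le N$. Let $\cp^+_\Lambda$ contain one plaquette for each unit square with all vertices in $\Lambda$. The $SO(N)$ lattice gauge theory on $\Lambda$ is the probability measure whose density with respect to product Haar measure is proportional to
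\[
\exp\biggl(N\beta\sum_{p\in\cp^+_\Lambda}W_p\biggr)\,.
\]
Denote its expectation by $\langle\cdot\rangle_{\Lambda,N,\beta}$. For $s=(l_1,\ldots,l_n)$ lying in $\Lambda$, put
\[
\phi_{\Lambda,N,\beta}(s):=\frac{\langle W_{l_1}\cdots W_{l_n}\rangle_{\Lambda,N,\beta}}{N^n}\,.
\]
Null loops do not affect this quantity. It lies in $[-1,1]$, and equals $1$ when $s=\emptyset$.

The following is \cite[Theorem 3.1]{ch}, with an explicit threshold.
\begin{thm}[Gauge-string duality in the 't Hooft limit]\label{main}
Let $\beta_0(d):=1/(4096(d-1))$ and suppose that $|\beta|\le\beta_0(d)$. For every loop sequence $s$, the series
\[
\Phi_\beta(s):=\sum_{X\in\mx(s)}w_\beta(X)
\]
converges absolutely. Whenever $\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ are finite sets with union $\zz^d$,
\[
\lim_{N\to\infty}\phi_{\Lambda_N,N,\beta}(s)=\Phi_\beta(s)\,.
\]
\end{thm}
The proof gives a nonasymptotic form of the limit.
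\begin{thm}[Error bound at finite $N$]\label{rate}
Let $|\beta|\le\beta_0(d)$, $N\ge2$, and let $M\ge0$ be an integer. If the finite set $\Lambda$ contains every vertex within distance $M$ of the loops of $s$, then
\[
|\phi_{\Lambda,N,\beta}(s)-\Phi_\beta(s)|\le 4^{|s|}\biggl(\frac4N+2\Bigl(\frac34\Bigr)^M\biggr)\,.
\]
\end{thm}
Two further results of \cite{ch} follow in a few lines each.
\begin{cor}[Factorization of Wilson loops]\label{factor}
If $|\beta|\le\beta_0(d)$, then $\Phi_\beta(l_1,\ldots,l_n)=\Phi_\beta(l_1)\cdots\Phi_\beta(l_n)$ for all loops $l_1,\ldots,l_n$.
\end{cor}
\begin{cor}[Real analyticity]\label{series}
For each $s$ there are numbers $a_k(s)$, with $\sum_k|a_k(s)|\beta_0(d)^k\le4^{|s|}$, such that $\Phi_\beta(s)=\sum_{k\ge0}a_k(s)\beta^k$ whenever $|\beta|\le\beta_0(d)$.
\end{cor}
Section \ref{sketch} outlines the argument. Both theorems are proved in Sections \ref{mlesec} through \ref{mainsec}, and the corollaries in Section \ref{corsec}. From now on we write $\phi$, $\Phi$ and $\langle\cdot\rangle$ without subscripts.

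\section{Proof sketch}\label{sketch}
Sorting trajectories by their first move gives $\Phi=K\Phi$ on non-null sequences. Integration by parts gives $\phi=K\phi$ up to an error of at most $|s|/N$. Both functions equal $1$ at $\emptyset$. They must therefore be close if $K$ is a contraction in a suitable sense.

The obstacle is that splittings carry no factor of $\beta$. A loop that winds $r$ times around a plaquette has $r-1$ splittings at each location, and none of them changes the total length. So $\ok$ contracts no positive function of $|s|$ alone. The factor $1/k^2$ in the size $4^{k-1}/k^2$ deals with this: by \eqref{cuts}, it bounds the sum over splittings by the convergent series $\sum j^{-2}$ over even $j$. We obtain a function $V\ge1$ with $\ok V\le\frac34V$, which also dominates the error term $|s|$. One induction then bounds the sum over trajectories, and another bounds $\phi-\Phi$.

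\section{The master loop equation up to order $1/N$}\label{mlesec}
The following lemma holds for every real $\beta$ and every $N\ge 2$.
\begin{lmm}\label{mle}
Let $s$ be non-null, and suppose that $\Lambda$ contains every vertex within distance $1$ of the loops of $s$. Then for every location $x$ of $s$,
\[
|\phi(s)-K_x\phi(s)|\le\frac{|s|}{N}\,.
\]
Averaging over $x$, the same bound holds with $K$ in place of $K_x$.
\end{lmm}
\begin{proof}
Let $U_{ij}$ be the $N\times N$ matrix units, and let $A$ range over the matrices $U_{ij}-U_{ji}$ with $i<j$. Since $\sum_AA\otimes A=\sum_{i,j}(U_{ij}\otimes U_{ij}-U_{ij}\otimes U_{ji})$, any two matrices $B$ and $C$ satisfy
\begin{align}
\sum_A\tr(ABAC)&=\tr(B^TC)-\tr(B)\tr(C)\,,\label{id1}\\
\sum_A\tr(AB)\tr(AC)&=\tr(B^TC)-\tr(BC)\,.\label{id2}
\end{align}

Let $s$ have $n$ non-null loops. Let $l$ be the one containing $x$, written as a path starting at $x$ with first edge $e$. Let $G$ be the product of the Wilson loop variables of the other $n-1$ loops. Consider the substitution
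\[
Q_e\mapsto\exp(tA)Q_e\,,\qquad Q_{e^{-1}}\mapsto Q_{e^{-1}}\exp(-tA)\,,
\]
and let $\partial_A$ denote its derivative at $t=0$. Thus $\partial_A$ acts on a product of edge matrices by inserting $A$ before an occurrence of $e$, or $-A$ after an occurrence of $e^{-1}$, and summing over occurrences. In particular,
\begin{equation}\label{deriv}
\partial_AQ_l=AQ_l-\sum_y\ep_y\,Q_{\gamma_y}AQ_{\gamma_y'}\,,
\end{equation}
where $y$ runs over the splittings at $x$. All unit squares containing $e$ lie in $\Lambda$, so the derivative of $\sum_{p\in\cp^+_\Lambda}W_p$ is $\sum_{p\in\cp(e)}\tr(AQ_p)$.

The substitution preserves product Haar measure, whichever way $e$ is oriented. So the Haar integral of $\partial_A$ of any smooth function vanishes. Apply this to $\tr(AQ_l)\,G$ times the density of the gauge theory, and sum over $A$:
\begin{equation}\label{ibp}
\sum_A\biggl\langle G\tr(A\,\partial_AQ_l)+N\beta\,G\sum_{p\in\cp(e)}\tr(AQ_p)\tr(AQ_l)+\tr(AQ_l)\,\partial_AG\biggr\rangle=0\,.
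\end{equation}
By \eqref{deriv}, \eqref{id1} and \eqref{id2},
\begin{align*}
\sum_A\tr(A\,\partial_AQ_l)&=(1-N)W_l+\sum_y\ep_y\bigl(W_{\gamma_y}W_{\gamma_y'}-W_{\gamma_y^{-1}\gamma_y'}\bigr)\,,\\
\sum_A\tr(AQ_p)\tr(AQ_l)&=W_{p^{-1}l}-W_{pl}\,.
\end{align*}
Therefore \eqref{ibp} reads
\begin{equation}\label{exact}
N\langle GW_l\rangle=\sum_y\ep_y\langle GW_{\gamma_y}W_{\gamma_y'}\rangle+N\beta\sum_{p\in\cp(e)}\langle G(W_{p^{-1}l}-W_{pl})\rangle+\langle R\rangle\,,
\end{equation}
where
\[
R:=G\biggl(W_l-\sum_y\ep_yW_{\gamma_y^{-1}\gamma_y'}\biggr)+\sum_A\tr(AQ_l)\,\partial_AG\,.
\]
After division by $N^{n+1}$, equation \eqref{exact} becomes $\phi(s)=K_x\phi(s)+\langle R\rangle/N^{n+1}$.

It remains to check that $|R|\le|s|N^n$. The first part of $R$ has at most $|l|$ terms, each bounded by $N^n$. Next, $\partial_AG$ is a sum of at most $|s|-|l|$ terms. Each is $\pm\tr(AB)$ times $n-2$ Wilson loop variables, where $B$ is an orthogonal matrix that does not depend on $A$. By \eqref{id2}, each such term contributes at most $2N\cdot N^{n-2}\le N^n$ to $|R|$.
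\end{proof}

\section{Absolute convergence of the sum over trajectories}\label{convsec}
Assume from now on that $|\beta|\le\beta_0(d)$. Let $h(0):=1$ and $h(k):=4^{k-1}/k^2$ for $k\ge1$, so that
\begin{equation}\label{ratio}
h(k)\le h(k+1)\le4h(k)\quad\text{for all }k\ge0\,.
\end{equation}
For $s=(l_1,\ldots,l_n)$, define
\[
V(s):=h(|l_1|)\cdots h(|l_n|)\,.
\]
Null loops do not affect $V$, and $V(\emptyset)=1$. We have $h(k)\ge k$ for $k\ge4$, and a product of numbers $\ge2$ is at least their sum. Hence
\begin{equation}\label{vbounds}
\max\{1,|s|\}\le V(s)\le4^{|s|}\,.
\end{equation}
\begin{lmm}\label{drift}
For every non-null $s$, $\ok V(s)\le\frac34V(s)$.
\end{lmm}
\begin{proof}
It suffices to bound $\ok_xV(s)/V(s)$ for each location $x$. Let $k$ be the length of the loop containing $x$. By \eqref{ratio}, erasing backtracks can only decrease the value of $h$. So a splitting with $|\gamma_y|=j$ multiplies $V$ by at most
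\[
\frac{h(j)h(k-j)}{h(k)}=\frac14\biggl(\frac1j+\frac1{k-j}\biggr)^2\le\frac12\biggl(\frac1{j^2}+\frac1{(k-j)^2}\biggr)\,.
\]
By \eqref{cuts}, and since $k$ is even, the splittings at $x$ together contribute at most $\sum_{i\ge1}(2i)^{-2}=\pi^2/24<1/2$. Each of the $4(d-1)$ deformations at $x$ adds at most four edges, and so multiplies $V$ by at most $4^4$. Together they contribute at most $1024(d-1)|\beta|\le1/4$.
\end{proof}
\begin{lmm}\label{conv}
For every $s$, $\sum_{X\in\mx(s)}|w_\beta(X)|\le V(s)$. Moreover, $\Phi(\emptyset)=1$, and $\Phi(s)=K\Phi(s)$ for every non-null $s$.
\end{lmm}
\begin{proof}
Let $S_r(s)$ be the sum of $|w_\beta(X)|$ over those $X\in\mx(s)$ with at most $r$ moves. Then $S_r(\emptyset)=1=V(\emptyset)$. For non-null $s$ we have $S_0(s)=0$, and sorting by the first move gives $S_{r+1}(s)=\ok S_r(s)$. By Lemma \ref{drift} and induction, $S_r\le V$ for all $r$. Letting $r\to\infty$ proves the bound. The series $\Phi(s)$ can now be sorted by the first move as well, which gives $\Phi(s)=K\Phi(s)$.
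\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rate} (Gauge-string duality)}\label{mainsec}
Fix $\Lambda$ and $N$, and let $D:=\phi-\Phi$. We show by induction on $M$ that
\begin{equation}\label{claim}
|D(s)|\le c_MV(s)\,,\qquad c_M:=\frac4N+2\Bigl(\frac34\Bigr)^M,
\end{equation}
for every $s$ such that $\Lambda$ contains all vertices within distance $M$ of the loops of $s$.

If $s=\emptyset$, then $D(s)=0$. If $M=0$, then \eqref{claim} holds because $|\phi|\le1\le V$ and $|\Phi|\le V$. Now let $M\ge1$ and let $s$ be non-null. The outcome of any move lies within distance $1$ of $s$, so the induction hypothesis applies to it with $M-1$. By Lemmas \ref{mle} and \ref{conv}, followed by Lemma \ref{drift} and \eqref{vbounds},
\[
|D(s)|\le|KD(s)|+\frac{|s|}N\le c_{M-1}\,\ok V(s)+\frac{V(s)}N\le\biggl(\frac34c_{M-1}+\frac1N\biggr)V(s)=c_MV(s)\,.
\]
This proves \eqref{claim}. Since $V(s)\le4^{|s|}$, Theorem \ref{rate} follows.

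The absolute convergence in Theorem \ref{main} is Lemma \ref{conv}. For fixed $s$ and $M$, the set $\Lambda_N$ satisfies the hypothesis of Theorem \ref{rate} for all large $N$. Letting $N\to\infty$ and then $M\to\infty$ completes the proof of Theorem \ref{main}.\qed

\section{Proofs of Corollaries \ref{factor} and \ref{series} (Factorization and analyticity)}\label{corsec}
\begin{proof}[Proof of Corollary \ref{factor}]
By Theorem \ref{main}, $|\Phi|\le1$. Letting $N\to\infty$ in Lemma \ref{mle} shows that $\Phi(s)=K_x\Phi(s)$ at every location $x$ of every non-null $s$. Fix a loop sequence $s'$ and put $f(s):=\Phi(s,s')-\Phi(s)\Phi(s')$, where $(s,s')$ is the concatenated list. A move of $(s,s')$ at a location of $s$ is just a move of $s$, with the same coefficient. So $f(s)=K_xf(s)$ at every location of $s$, and hence $f(s)=Kf(s)$, for non-null $s$. Also $f(\emptyset)=0$. By Lemma \ref{drift}, the number $\eta:=\sup_s|f(s)|/V(s)\le2$ satisfies $\eta\le\frac34\eta$. Thus $f=0$, and the corollary follows by induction on $n$.
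\end{proof}
\begin{proof}[Proof of Corollary \ref{series}]
If $X$ has $k$ deformations, then $w_\beta(X)=(\beta/\beta_0)^kw_{\beta_0}(X)$, where $\beta_0=\beta_0(d)$. Group the trajectories according to $k$, and apply Lemma \ref{conv} at $\beta_0$.
\end{proof}

\section{Open problems}\label{opensec}
The argument leaves two natural questions.
\begin{enumerate}
\item The constant $4096$ was chosen for convenience. What is the largest $|\beta|$ for which the sums over trajectories converge absolutely, and is it of order $1/d$ for large $d$?
\item The proof makes no use of cancellations between trajectories. Can they be used to replace the factor $4^{|s|}$ in Theorem \ref{rate} by a polynomial in $|s|$?
\end{enumerate}

\end{document}
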